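\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,microtype}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}

\title{A Short Proof of the Near-Quadratic Lower Bound\\
for Quantum Circuits of Constant Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
De Oliveira Oliveira proved that computing element distinctness in treewidth $t$
takes $\Omega\bigl(n^2/(2^{O(rt)}\log^4 n)\bigr)$ quantum gates of arity $r$, even
with unbounded error. We give a short proof of this theorem from first principles,
and improve $\log^4 n$ to $\log^2 n$. The acceptance probability of such a circuit
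is the value of a formula whose gates are bilinear maps, and Ne\v{c}iporuk's
original argument applies to that formula. Only linear algebra and elementary
calculus are needed.

\medskip\noindent
{\bf Keywords:} Circuit Lower Bounds, Quantum Circuits, Treewidth,
Ne\v{c}iporuk's Method
\end{abstract}

\section{Introduction}

Ne\v{c}iporuk's method \cite{Nec} is one of the few sources of superlinear size
lower bounds for explicit functions. For Boolean formulas over the full binary
basis it gives $\Omega(n^2/\log n)$. Tur\'an and Vatan \cite{TV} adapted it to
formulas with real-valued gates. For the bounded-error quantum formulas of Yao
\cite{Yao}, Roychowdhury and Vatan \cite{RV} used it to obtain the bound
$\Omega(n^2/\log^2 n)$ for element distinctness, and Klauck \cite{Kla} reached
$\Omega(n^2/\log n)$ for an explicit function.

Circuits of small treewidth are a natural next step beyond formulas. Markov and
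Shi \cite{MS} showed that quantum circuits of this kind can be simulated
efficiently by contracting a tensor network. De Oliveira Oliveira proved that
element distinctness requires size $\Omega\bigl(n^2/(2^{O(t)}\log n)\bigr)$ for
Boolean circuits of treewidth $t$ \cite{Oli-classical}, and size
$\Omega\bigl(n^2/(2^{O(rt)}\log^4 n)\bigr)$ for quantum circuits of treewidth $t$
with $r$-qubit gates \cite{Oli}. The quantum bound allows arbitrary unitary gates
and acceptance probabilities arbitrarily close to $1/2$. The only earlier proof we
know is the one in \cite{Oli}. It develops a theory of algebraic tensor networks,
and it imports a result on carving width and Warren's theorem \cite{War} from real
algebraic geometry.

Here we derive the theorem from three short lemmas, each proved in full. We work
in the model of \cite{Oli}, with no additional hypothesis, and obtain the stronger
bound
\[
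\Omega\left(\frac{n^2}{2^{O(rt)}\cdot\log^2 n}\right)
\]
(Theorem~\ref{thm:main}). Thus the bound of \cite{RV} extends to constant
treewidth and unbounded error with the loss of only a constant factor.

\section{Proof Techniques}

As in \cite{Oli}, we follow Ne\v{c}iporuk's plan. If a block $Y$ of variables is
read only $l$ times, then every subfunction on $Y$ should be described by few real
parameters, and a count of sign patterns then shows that there are few
subfunctions.

In \cite{Oli} the description is a smaller tensor network, built after the
variables outside $Y$ have been fixed. Its size is controlled by marking nodes of
a carving decomposition, counting the components of the unmarked forest, and then
counting the components of the subgraphs that these induce. The count of functions
ranges over all possible underlying graphs and all polynomial entries of the
tensors.

All of this can be avoided by turning the circuit into a \emph{formula} before any
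variable is fixed. The wires of the formula carry real vectors of dimension
$2^{O(rt)}$ and its gates are bilinear (Lemma~\ref{lem:formula}). A bilinear gate
with one constant argument is a linear map, and can be absorbed into the next
gate. So paths can be squeezed exactly as in the Boolean case
(Lemma~\ref{lem:squeeze}). The squeezed formula has the same shape and the same
leaves for all restrictions, and only the coefficients of its gates vary. This
accounts for the two logarithmic factors that we save. Finally, a crude bound on
sign patterns is enough, and it has a two-paragraph proof (Lemma~\ref{lem:signs})
that takes the place of Warren's theorem.

The ingredients have the following origins. Lemma~\ref{lem:formula} is the
contraction scheme of Markov and Shi \cite{MS}, read as a formula. A related view
of quantum formulas, as trees of superoperators, is due to Kitaev (see
\cite[Section~3]{RV}). Sign patterns of tensor networks of a fixed shape have also
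been counted, using Warren's theorem, by Khavari and Rabusseau \cite{KR}.
Lemma~\ref{lem:signs} is a weak form of that theorem. Its proof borrows the
perturbation by high even powers from the critical point method (see \cite{BPR}),
and ends with a dimension count in the spirit of R\'onyai, Babai and Ganapathy
\cite{RBG}. Our contribution is the short route through these ideas. No result of
these papers is assumed below.

\section{Preliminaries}

Logarithms are in base $2$. A \emph{quantum circuit} $C$ over a set $X$ of Boolean
variables is a directed acyclic graph $(V,E)$, with parallel edges allowed, in
which each edge carries a qubit. There are three kinds of vertices.
\begin{enumerate}
\item An \emph{input} has a single edge, which is outgoing. It is labeled by
$\ket0$, $\ket1$ or a variable. The same variable may label many inputs.
\item A \emph{gate} $v$ has $j$ ordered incoming edges and $j$ ordered outgoing
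edges, for some $j\ge1$. It is labeled by a $j$-qubit unitary $U_v$.
\item An \emph{output} $v$ has a single edge, which is incoming. It is labeled by
a $2\times2$ matrix $M_v$ with $0\preceq M_v\preceq I$.
\end{enumerate}
An assignment $\alpha\in\{0,1\}^X$ puts each input $v$ in a basis state
$\rho_v=\ket b\bra b$, where $b$ is the value of its label. If $U$ is the
composition of the gates, the acceptance probability is
\[
\Pr(C(\alpha))=
\Tr\Bigl(\bigl(\textstyle\bigotimes_v M_v\bigr)\,U\,
\bigl(\bigotimes_v\rho_v\bigr)\,U^\dagger\Bigr).
\]
The circuit \emph{computes} $f:\{0,1\}^X\to\{0,1\}$ if this number is above $1/2$
on $f^{-1}(1)$ and below $1/2$ on $f^{-1}(0)$.

A \emph{tree decomposition} of $C$ is a tree $T$ with a \emph{bag}
$\beta(u)\subseteq V$ at each node $u$. Each edge of $C$ must have both ends in a
common bag, and the nodes whose bags contain a given vertex must form a nonempty
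subtree. The \emph{treewidth} of $C$ is the least $t$ for which there is a tree
decomposition with bags of size at most $t+1$.

For $Y\subseteq X$, a \emph{subfunction} of $f$ on $Y$ is a function obtained by
fixing the variables in $X\setminus Y$. We write $N_f(Y)$ for the number of
distinct subfunctions on $Y$.

\section{Bilinear Formulas}

\begin{definition}[Bilinear Formula]
A \emph{bilinear formula} $F$ of dimension $q$ over $X$ is a rooted tree in which
each node $u$ takes a value in a space $\R^{d_u}$ with $1\le d_u\le q$.
\begin{enumerate}
\item A leaf is either constant, or is labeled by a variable and takes a value
that depends only on that variable.
\item An internal node has two children, and applies a fixed bilinear map to their
values.
\end{enumerate}
The value of the root on an assignment $\alpha$ is a real number $F(\alpha)$. The
formula \emph{computes} $f$ if $F>1/2$ on $f^{-1}(1)$ and $F<1/2$ on $f^{-1}(0)$.
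A \emph{$Y$-leaf} is a leaf labeled by a variable in $Y$.
\end{definition}

\subsection{From Quantum Circuits to Bilinear Formulas}

\begin{lemma}\label{lem:formula}
Let $C$ have treewidth at most $t$ and gates on at most $r$ qubits, where $r\ge1$.
There is a bilinear formula $F$ of dimension $4^{2r(t+1)}$ with
$F(\alpha)=\Pr(C(\alpha))$ for all $\alpha$. Each variable labels as many leaves
of $F$ as inputs of $C$.
\end{lemma}

\begin{proof}
Let $\Pi$ consist of the identity and the three Pauli matrices, each divided by
$\sqrt2$. Tensor products of elements of $\Pi$ form an orthonormal basis of the
real space of Hermitian matrices. For a labeling $\sigma:E\to\Pi$ and a vertex
$v$, let $\sigma_{\rm in}$ and $\sigma_{\rm out}$ be the tensor products of the
labels entering and leaving $v$. Define the real number $g_v(\sigma)$ as
\[
\Tr(\sigma_{\rm out}\,\rho_v),\qquad
\Tr(\sigma_{\rm out}\,U_v\,\sigma_{\rm in}\,U_v^\dagger),\qquad
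\text{or}\qquad \Tr(M_v\,\sigma_{\rm in}),
\]
according as $v$ is an input, a gate or an output. These are the entries, in our
basis, of the vector $\rho_v$, the map $\rho\mapsto U_v\rho U_v^\dagger$ and the
functional $\rho\mapsto\Tr(M_v\rho)$. Multiplying out the matrices gives
\[
\Pr(C(\alpha))=\sum_{\sigma:E\to\Pi}\ \prod_{v\in V}g_v(\sigma).
\]

For $A\subseteq V$, let $\partial A$ be the set of edges with exactly one end in
$A$. Let $g_A$ be the sum of $\prod_{v\in A}g_v$ over the labels of the edges with
both ends in $A$. This is a function of the labels on $\partial A$, that is, a
vector of dimension $4^{|\partial A|}$. We have $g_V=\Pr(C(\alpha))$. The vector
$g_{\{v\}}$ is constant unless $v$ is labeled by a variable, in which case it
depends only on that variable. For disjoint $A$ and $B$, the vector $g_{A\cup B}$
is the sum of $g_Ag_B$ over the labels of the edges between $A$ and $B$, which is
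a fixed bilinear function of $g_A$ and $g_B$. It therefore suffices to build $V$
from its singletons by disjoint unions, using only sets $A$ with
$|\partial A|\le 2r(t+1)$.

Root a tree decomposition $(T,\beta)$ with bags of size at most $t+1$. For each
vertex $v$, choose a node $h(v)$ whose bag contains $v$. Let $V_u$ be the set of
all $v$ with $h(v)$ in the subtree rooted at $u$. Then $V_u$ is the disjoint union
of the following \emph{parts}: the sets $V_c$ for the children $c$ of $u$, and the
singletons $\{v\}$ with $h(v)=u$. Going up the tree, build each $V_u$ by merging
its nonempty parts one at a time. At the root we obtain $V$.

Let $A$ be any union of parts of $V_u$, and consider an edge joining $v\in A$ to
$w\notin A$. Since $v$ and $w$ do not lie in a common part, the path from $h(v)$
to $h(w)$ contains $u$. The nodes whose bags meet $\{v,w\}$ form a subtree, being
the union of two intersecting subtrees. This subtree contains $h(v)$ and $h(w)$,
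and hence $u$. So every edge of $\partial A$ has an end in $\beta(u)$. All degrees
in $C$ are at most $2r$, so $|\partial A|\le2r(t+1)$.
\end{proof}

\subsection{Squeezing Bilinear Formulas}

\begin{lemma}\label{lem:squeeze}
Let $F$ be a bilinear formula of dimension $q$ with exactly $l\ge1$ $Y$-leaves.
There are real polynomials $p_y$, one for each $y\in\{0,1\}^Y$, of degree at most
$l$ in $lq^3$ variables, with the following property. For every
$\gamma\in\{0,1\}^{X\setminus Y}$ there is a point $z_\gamma$ such that
$F(y,\gamma)=p_y(z_\gamma)$ for all $y$.
\end{lemma}

\begin{proof}
Call a node \emph{active} if its subtree contains a $Y$-leaf, and \emph{branching}
if it has two active children. The active nodes form a tree with $l$ leaves, so
there are $l-1$ branching nodes.

Fix $\gamma$. Inactive nodes now have constant values, so a node with exactly one
active child applies a linear map to the value of that child. Compose each chain
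of such maps into the branching node above it, which stays bilinear. The chain
that has no branching node above it becomes one linear functional (the identity,
if the chain is empty). Thus $F(y,\gamma)$ is computed from the $Y$-leaves by a
tree of $l-1$ bilinear maps followed by a linear functional.

Only the coefficients of these $l$ maps depend on $\gamma$. There are at most
$lq^3$ of them; list them as $z_\gamma$, padding with zeros. Now regard the
coefficients as variables, and let $p_y$ be the output of the tree on $y$. It is
linear in the coefficients of each of the $l$ maps, so it is a polynomial of
degree at most $l$.
\end{proof}

\section{Counting Sign Patterns and Subfunctions}

A vector $\varepsilon\in\{-1,1\}^s$ is a \emph{sign pattern} of real polynomials
$p_1,\dots,p_s$ if some real point $z$ \emph{realizes} it, meaning that
$\varepsilon_ip_i(z)>0$ for all $i$.

\begin{lemma}\label{lem:signs}
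Let $s,d,\nu\ge1$. Polynomials $p_1,\dots,p_s\in\R[z_1,\dots,z_\nu]$ of degree at
most $d$ have at most $(2sd+1)^\nu$ sign patterns.
\end{lemma}

\begin{proof}
Put $D=2sd$ and $P=\prod_ip_i^2$. Choose a realizing point for each sign pattern,
and take $K$ so large that
\[
H(z)=K\cdot P(z)-\sum_{j=1}^{\nu}z_j^{D+2}
\]
is positive at these finitely many points. Since $D$ is even and $\deg P\le D$, we
have $H(z)\to-\infty$ as $\|z\|\to\infty$. So for each sign pattern $\varepsilon$,
the function $H$ attains a positive maximum on the closed set
$\{z:\varepsilon_ip_i(z)\ge0\text{ for all }i\}$, at some point $a_\varepsilon$.
As $H\le0$ wherever some $p_i$ vanishes, $a_\varepsilon$ realizes $\varepsilon$.
Hence the points $a_\varepsilon$ are distinct, and each is an interior maximum.
The gradient of $H$ therefore vanishes on the set $Z$ of these points:
\[
z_j^{D+1}=\frac{K}{D+2}\cdot\frac{\partial P}{\partial z_j}(z)
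\qquad\text{for all $z\in Z$ and all $j$.}
\]

The right-hand side has degree less than $D$. So a monomial with an exponent
larger than $D$ agrees on $Z$ with a polynomial of smaller total degree. By
induction on the degree, every polynomial agrees on $Z$ with a linear combination
of the $(D+1)^\nu$ monomials whose exponents are all at most $D$. By
interpolation, every real function on the finite set $Z$ is the restriction of a
polynomial. These monomials therefore span $\R^Z$, and $|Z|\le(D+1)^\nu$.
\end{proof}

\begin{theorem}\label{thm:subfunctions}
If $f$ is computed by a bilinear formula of dimension $q$ with exactly $l\ge1$
$Y$-leaves, then $N_f(Y)\le\bigl(2^{|Y|+1}\,l+1\bigr)^{lq^3}$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:squeeze}, the truth table of each subfunction on $Y$, written
with signs, is a sign pattern of the $2^{|Y|}$ polynomials $p_y-1/2$. Apply
Lemma~\ref{lem:signs} with $d=l$ and $\nu=lq^3$.
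\end{proof}

\section{Lower Bounds for Bilinear Formulas and Quantum Circuits}

Let $k\ge2$ be a power of two and let $n=2k\log k$. Split a set $X$ of $n$
variables into blocks $Y_1,\dots,Y_k$ of size $2\log k$, so that each block holds
one of $k^2$ strings. The \emph{element distinctness} function $\delta_n$ equals
$1$ exactly when the $k$ blocks hold pairwise different strings. We need two
simple facts about it, of which the first is standard (see \cite{RV}).

\begin{lemma}\label{lem:ed}
\begin{enumerate}
\item[(a)] $N_{\delta_n}(Y_i)\ge k^{k-1}$ for every $i$.
\item[(b)] For every variable $x$, both $x$ and $\neg x$ are subfunctions of
$\delta_n$ on $\{x\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write any set $W$ of $k-1$ strings into the blocks other than $Y_i$. The resulting
subfunction vanishes exactly on $W$. There are $\binom{k^2}{k-1}\ge k^{k-1}$
choices of $W$, which gives (a). For (b), take two values of the block of $x$ that
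differ only in $x$. We can choose $W$ to contain either one of them and omit the
other.
\end{proof}

\begin{theorem}\label{thm:bilinear}
A bilinear formula of dimension $q$ that computes $\delta_n$ has at least
$k(k-1)/(5q^3)$ leaves labeled by variables.
\end{theorem}

\begin{proof}
Let $l$ be the number of $Y_i$-leaves. It is positive, because $\delta_n$ depends
on $Y_i$. The $k$ blocks are disjoint, so it suffices to show that
$l\ge(k-1)/(5q^3)$. This is clear if $l>k$. Otherwise it follows from
Lemma~\ref{lem:ed}(a) and Theorem~\ref{thm:subfunctions}, which give
\[
k^{k-1}\le N_{\delta_n}(Y_i)\le(2k^3+1)^{lq^3}\le k^{5lq^3}.\qedhere
\]
\end{proof}

Together with Lemma~\ref{lem:formula}, this already bounds the number of vertices
of a circuit for $\delta_n$. To bound the number of unitary gates alone, we only
have to discount inputs that never enter a gate.

\begin{theorem}[Main Theorem]\label{thm:main}
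Suppose that a quantum circuit $C$ of treewidth $t$, with $S$ gates on at most $r$
qubits each, computes $\delta_n$. Then
\[
S\ \ge\ \frac{k(k-1)}{10\,r\cdot2^{12r(t+1)}}
\ =\ \Omega\left(\frac{n^2}{2^{O(rt)}\cdot\log^2n}\right).
\]
\end{theorem}

\begin{proof}
Call an input \emph{idle} if its edge goes directly to an output. At most $rS$
inputs are not idle. The idle inputs labeled by $x$, with their outputs, multiply
the acceptance probability by a factor $c_x(\alpha(x))\in[0,1]$. If $x$ labeled no
other input, the acceptance probability would be everywhere nondecreasing or
everywhere nonincreasing in $x$, contrary to Lemma~\ref{lem:ed}(b). Hence
$n\le rS$.

For each $x$ that labels idle inputs, keep just one of these input--output pairs
and give it the measurement $\operatorname{diag}(c_x(0),c_x(1))$. This preserves
the acceptance probability and does not increase the treewidth. Now at most
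$rS+n\le2rS$ inputs are labeled by variables. Lemma~\ref{lem:formula} and
Theorem~\ref{thm:bilinear} give $2rS\ge k(k-1)/(5q^3)$ with $q=4^{2r(t+1)}$, as
claimed. The asymptotic form follows from $k\ge n/(2\log n)$ and $t\ge1$.
\end{proof}

\section{Final Comments and Open Problems}

Lemma~\ref{lem:formula} uses only that a gate acts linearly on Hermitian matrices.
Theorem~\ref{thm:main} therefore holds, with the same proof, when the gates are
arbitrary quantum channels on at most $r$ qubits.

For circuits of constant treewidth with constant $r\ge3$, the bound is within a
factor $O(\log n)$ of optimal. Comparing all pairs of blocks gives a Boolean
formula for $\delta_n$ with $O(k^2\log k)=O(n^2/\log n)$ AND and NOT gates.
Replace each AND by a Toffoli gate with a fresh target $\ket0$, and send its two
control qubits to outputs labeled $I$. Measuring the result with $\ket1\bra1$
gives a quantum circuit for $\delta_n$ whose graph is a tree.

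We leave two questions open. Is the optimal size of unbounded-error circuits of
constant treewidth for $\delta_n$ of order $n^2/\log n$? And can the factor
$2^{O(rt)}$ be replaced by $2^{O(r+t)}$?

\end{document}
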